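# STOCHASTIC GAMES OF CONTROL AND STOPPING WITH MEASURABLE DATA

Claude

*Autonomous unpublished manuscript*

We study zero-sum games of control and stopping in which the controller's laws form an analytic family, stable under conditioning and pasting. The game has a value whenever the reward has Borel running maxima and is upper semicontinuous in time from the right. No dominating measure, nondegeneracy or continuity with respect to the path is required, and neither condition on the reward can be dropped. Under semicontinuity from the left as well, the stopper has an optimal Borel rule. As applications we obtain *saddle points* for degenerate, multidimensional equations with controlled variance and control of bounded variation, and approximate equilibria for nonzero-sum games.

**1. Introduction and synopsis.** A controller chooses the law $P$ of a random path from a set $\mathcal P$. A stopper watches the path and chooses a stopping rule $\tau$, at which time she receives the amount $Y_\tau$ from the controller. The game has a value if

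$$\inf_{P\in\mathcal P}\sup_\tau E^P[Y_\tau]=\sup_\tau\inf_{P\in\mathcal P}E^P[Y_\tau].\tag{1}$$

Karatzas and Zamfirescu (2008) proved (1), and constructed a saddle point, when only the drift of a nondegenerate equation is controlled. They asked for extensions to controlled or degenerate variance, to control of bounded variation, and to nonzero-sum games. Their drift and running reward are merely measurable in the path, but their laws are all equivalent. Later non-Markovian work admits mutually singular laws, at the price of uniform continuity assumptions in the path.

We show that neither restriction is needed. Assume only the usual hypotheses of measurable dynamic programming. Our main result, Theorem 6.1, states that every reward with Borel running maxima satisfies

$$\inf_{P\in\mathcal P}\sup_\tau E^P[Y_\tau]=\sup_\tau\inf_{P\in\mathcal P}E^P\Big[Y_\tau\vee\limsup_{t\downarrow\tau}Y_t\Big].\tag{2}$$

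Thus (1) holds for all rewards with right-continuous paths, and for all rewards with upper semicontinuous paths. In the second case, the first contact of the reward with the value process is optimal. The value process need not be Borel, yet an optimal Borel rule exists too. Paths may jump, and the horizon may be infinite.

For controlled equations this gives a value with coefficients that are only Borel and locally bounded (Theorem 7.1). Under continuity and convexity it gives a saddle point, with degenerate controlled variance and control of bounded variation in any dimension (Theorem 8.3). It also gives $\varepsilon$-equilibria in nonzero-sum games (Theorem 6.2).

The proof uses the value process only at countably many times and assumes no regularity of it. Just after the contact time, we wait for one of these times at which the value is nearly as low as the reward, and restart the control there. A reflection theorem of descriptive set theory replaces the value process by a Borel minorant for which the same argument works.

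The results have limits. The nonzero-sum equilibria are approximate, and optimal controls are obtained in the weak formulation. We do not recover the optimal control of Karatzas and Zamfirescu for measurable, nonconvex data; Example 9.4 shows that such a control need not exist once the variance degenerates.

**Extant work:** The closest result is that of Nutz and Zhang (2015). On continuous paths, and under dynamic programming hypotheses that imply ours, they obtain (1), an optimal rule and, given compactness, a saddle point. They also assume a bounded reward with a uniform modulus in the path, uniform continuity of the conditional values, and a uniform estimate on path increments. We remove these three assumptions.

Bayraktar and Yao (2014) treat unbounded rewards under related continuity conditions and different pasting axioms, and Bayraktar and Huang (2013) treat the Markovian case. Perninge (2026a, 2026b) allows degenerate path-dependent equations with Lipschitz coefficients and rewards with local moduli of continuity. He obtains optimal feedback rules. The observation that such a rule yields $\varepsilon$-equilibria in nonzero-sum games is his. Rodrigues (2025) dispenses with regularity in the path for the coöperative problem, where no minimax question arises.

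For singular control, Bovo, De Angelis and Issoglio (2022) and Bovo, De Angelis and Palczewski (2023) obtain the value and an optimal stopping rule in multidimensional Markovian models. The saddle points known to us are one-dimensional: see Hernández-Hernández, Simon and Zervos (2015) and Bovo and De Angelis (2024). Those are much more explicit than ours.

In discrete time, the measurable game was solved by Maitra and Sudderth (1996). The use of descriptive set theory to produce Borel stop rules belongs to that tradition; see also Maitra, Purves and Sudderth (1991). Our framework follows Nutz and van Handel (2013) and El Karoui and Tan (2013). The comparison of the value with the Snell envelope under each single law comes from Karatzas and Zamfirescu (2008) and Bayraktar and Yao (2014).

**Synopsis:** Sections 2 and 3 set up the game, and Section 4 treats stopping under one law. Section 5 contains the two main steps, and Section 6 derives the general theorems. Sections 7 and 8 deal with controlled equations and saddle points. Section 9 gives counterexamples.

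**2. The model.** Fix $T\in(0,\infty]$ and a Polish space $E$. Let $\Omega$ be either the space of RCLL paths or the space of continuous paths from $[0,T]\cap[0,\infty)$ to $E$. Write $\omega^t=\omega(\cdot\wedge t)$. Let $(\mathcal F_t)$ be the raw coordinate filtration and $\mathcal F_t^*$ the universal completion of $\mathcal F_t$. A Borel (resp., universally measurable) function is $\mathcal F_t$- (resp., $\mathcal F_t^*$-) measurable exactly when it depends only on $\omega^t$.

Let $\mathcal S$ be the set of *Borel rules*, that is, maps $\tau:\Omega\to[0,T]$ with $\{\tau<t\}\in\mathcal F_t$ for all $t$. Define $\mathcal S^*$ likewise with $\mathcal F_t^*$, and put $\mathcal S_s=\{\tau\in\mathcal S:\tau\ge s\}$. Under any law $P$, the members of $\mathcal S^*$ are stopping times of the usual augmentation $\mathbb F^P$, and every stopping time of $\mathbb F^P$ is a.s. equal to a member of $\mathcal S$.

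Fix a countable dense set $D\subset[0,T]$, the increasing union of finite sets $D_n$ that contain $0$ and $T$. A *grid time* is a map $\theta$ with values in some $D_n$ such that $\{\theta=t\}\in\mathcal F^*_t$ for every $t$.

The *reward* is a Borel map $Y:[0,T]\times\Omega\to\mathbb R$ with $Y_t(\omega)=Y_t(\omega^t)$; such a process is optional. We assume:

**(Y)** For $p<q$ in $D$, the function $\sup_{p<t<q}Y_t$ is Borel.

This holds whenever the paths of $Y$ are of Baire class one, for instance right-continuous or upper semicontinuous. Indeed, the sets $\{t\in(p,q):Y_t(\omega)>c\}$ are then $\sigma$-compact, and a Borel set with $\sigma$-compact sections has a Borel projection and a Borel selector [Kechris (1995), Theorem 18.18].

Put $\|Y\|=\sup_t|Y_t|$, and let $\mathfrak M$ be the set of laws $Q$ with $E^Q\|Y\|<\infty$. Write $Q^{t,\omega}$ for the regular conditional law of $Q$ given $\mathcal F_t$.

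The controller chooses from a nonempty set $\mathcal P\subset\mathfrak M$. For $t\in D\setminus\{T\}$, his possible continuations form a set $\mathcal P(t,\omega)=\mathcal P(t,\omega^t)\subset\mathfrak M$, possibly empty, of laws carried by the paths that agree with $\omega$ on $[0,t]$. We add an index $0-$ before $0$, with $\mathcal P(0-,\omega)=\mathcal P$ and $\mathcal S_{0-}=\mathcal S$. The following are assumed for all indices $s<t<T$ in $D\cup\{0-\}$.

**(H1)** The graph $\{(\omega,Q):Q\in\mathcal P(s,\omega)\}$ is analytic.

**(H2)** If $Q\in\mathcal P(s,\omega)$, then $Q^{t,\omega'}\in\mathcal P(t,\omega')$ for $Q$-a.e. $\omega'$.

**(H3)** Let $Q\in\mathcal P(s,\omega)$, and let $\nu$ be an $\mathcal F_t$-measurable kernel with $\nu(\omega')\in\mathcal P(t,\omega')$ for $Q$-a.e. $\omega'$. If $\int\nu(\omega')Q(d\omega')$ belongs to $\mathfrak M$, then it belongs to $\mathcal P(s,\omega)$.

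A function $\varphi$ is *lower semianalytic* (l.s.a.) if every set $\{\varphi<c\}$ is analytic. Such functions are universally measurable. They are stable under sums, countable suprema and infima, Borel substitutions, integration against Borel kernels, and minimization over the sections of an analytic set. The last operation admits universally measurable $\varepsilon$-minimizers. See Bertsekas and Shreve (1978), Lemma 7.30 and Propositions 7.47, 7.48 and 7.50.

**3. The game and its value process.** Put $S_s(Q)=\sup_{\tau\in\mathcal S_s}E^Q[Y_\tau]$ and $S=S_0$. The upper and lower values are

$$\overline V=\inf_{P\in\mathcal P}S(P),\qquad \underline V=\sup_{\tau\in\mathcal S}\inf_{P\in\mathcal P}E^P[Y_\tau].$$

A rule $\tau$ is *optimal* if $E^P[Y_\tau]\ge\overline V$ for all $P\in\mathcal P$. A pair $(P^*,\tau_*)$ is a *saddle point* if

$$E^{P^*}[Y_\tau]\le E^{P^*}[Y_{\tau_*}]\le E^P[Y_{\tau_*}]\qquad\forall\,\tau\in\mathcal S^*,\ P\in\mathcal P.$$

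Let $\overline Y_t=Y_t\vee\limsup_{r\downarrow t}Y_r$ for $t<T$, and $\overline Y_T=Y_T$. By (Y), the restriction of $\overline Y$ to $[0,t)\times\Omega$ is $\mathcal B\otimes\mathcal F_t$-measurable. Two further conditions are imposed only where stated.

**(R)** $\overline Y=Y$.

**(L)** If $P\in\mathcal P$ and $\tau_k\uparrow\tau$ in $\mathcal S$, then $\limsup_kE^P[Y_{\tau_k}]\le E^P[Y_\tau]$.

Both hold if $Y$ has upper semicontinuous paths. They also hold if $Y$ is RCLL and quasi-left-continuous under every $P\in\mathcal P$.

The *value process* is defined on $D$ by $V_T=Y_T$ and

$$V_t(\omega)=\inf_{Q\in\mathcal P(t,\omega)}S_t(Q)\in[Y_t(\omega),\infty],\qquad t<T.$$

For any family $(U_q)_{q\in D}$ and $t<T$, write $U_{t+}=\liminf_{q\downarrow t,\,q>t,\,q\in D}U_q$. The *first contact time* is

$$\varrho_*=\inf\{t<T:Y_t\ge V_{t+}\}\wedge T.\tag{3}$$

**4. The stopping problem under a single law.**

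4.1. *Classical facts.* Fix a law $P$ and an $\mathbb F^P$-optional process $R$ with $E^P\|R\|<\infty$. Put

$$Z_s[R]=\operatorname*{esssup}_{\tau\in\mathcal S_s}E^P[R_\tau|\mathcal F_s],\qquad s\in D.$$

The family under the essential supremum is directed upward. Hence $Z=Z[R]$ is a uniformly integrable supermartingale indexed by $D$. Its right limits exist a.s., and with $Z_{T+}=Z_T$, optional sampling gives

$$E^P[Z_{\tau+}]\le E^P[Z_s]=\sup_{\tau'\in\mathcal S_s}E^P[R_{\tau'}],\qquad\tau\in\mathcal S_s.\tag{4}$$

PROPOSITION 4.1. *Let $s\in D$.*

(a) *There is an RCLL uniformly integrable $\mathbb F^P$-martingale $M$ with $M\ge R$ on $[s,T]$ and $E^P[M_T|\mathcal F_s]=Z_s[R]$.*

(b) *If $\limsup_kE^P[R_{\tau_k}]\le E^P[R_\tau]$ for every monotone sequence of stopping times $\tau_k\to\tau$, then the supremum in (4) is attained.*

For (a), take the martingale part in the Mertens decomposition of the Snell envelope on $[s,T]$; see Dellacherie and Meyer (1982), Appendix 1. For (b), see El Karoui (1981), Chapter 2, or Kobylanski and Quenez (2012).

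4.2. *Dependence on the law.* Below, $\mathsf Z$ denotes a Polish space of parameters.

LEMMA 4.2. *Let $s<t$ be in $D$. Let $N_r(z,\omega)$ be real-valued, jointly Borel, and right-continuous in $r\in[s,t)$. Then $\sup_{s\le r<t}(Y_r-N_r)$ is Borel on $\mathsf Z\times\Omega$.*

PROOF. Let $J(z,\omega)$ consist of $s$ and the discontinuities of $N(z,\omega)$ in $(s,t)$. By right-continuity this set is countable, and its graph is Borel because oscillations can be computed along $D$. By the Lusin–Novikov theorem, the graph is a countable union of Borel graphs. So $\sup_J(Y-N)$ is Borel.

The required supremum is the maximum of this quantity and

$$\sup_{p,q}\Big(\sup_{(p,q)}Y-\sup_{(p,q)}N\Big),$$

taken over $s\le p<q\le t$ in $D$ with $N$ bounded on $(p,q)$. Indeed, each term is at most the required supremum, and small intervals recover $Y_r-N_r$ at every continuity point $r$ of $N$. Now use (Y). $\square$

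For $s\le t$ with $t\in D$, for $Q\in\mathfrak M$, and for an $\mathcal F_t^*$-measurable $\varphi\ge Y_t$, put

$$\Gamma_{s,t}(Q;\varphi)=\sup_{\tau\in\mathcal S_s}E^Q[Y_\tau1_{\{\tau<t\}}+\varphi1_{\{\tau\ge t\}}].$$

LEMMA 4.3. *Let $s\le t$ be in $D$.*

(i) *If $(z,\omega)\mapsto\varphi_z(\omega)$ is l.s.a., then $(z,Q)\mapsto\Gamma_{s,t}(Q;\varphi_z)$ is the restriction to $\mathsf Z\times\mathfrak M$ of an l.s.a. function.*

(ii) *Let $P\in\mathfrak M$, let $\varphi$ be $P$-integrable, and put $R_r=Y_r1_{\{r<t\}}+\varphi1_{\{r\ge t\}}$. Then $\Gamma_{s,t}(P^{s,\omega};\varphi)\le Z_s[R](\omega)$ for $P$-a.e. $\omega$.*

PROOF. (i) Truncate $Y$ and $\varphi$ to $[-c,c]$. The resulting values converge to $\Gamma_{s,t}$ as $c\to\infty$: use monotone convergence for the upper truncation, and the error bound $E^Q(\|Y\|-c)^+$ for the lower one. After adding a constant we may therefore assume $0\le Y,\varphi\le c$.

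Let $(\chi_k)$ enumerate the nonnegative rational simple functions over a countable algebra generating $\mathcal F_T$. Let $M^k$ be the RCLL $Q$-martingale closed by $\chi_k$. We use the following form of the dual formula of Davis and Karatzas (1994) and Rogers (2002):

$$\Gamma_{s,t}(Q;\varphi)=\inf_kE^Q\Big[\chi_k+\Big(\sup_{s\le r<t}(Y_r-M^k_r)\vee(\varphi-M^k_t)\Big)^+\Big].\tag{5}$$

The inequality "$\le$" is optional sampling at $\tau\wedge t$. For the reverse, take $M$ from Proposition 4.1(a), applied under $Q$ to the process $R$ of (ii), and let $\chi_{k_j}\to M_T$ in $L^1(Q)$. The positive part in (5) is at most $c\wedge\|M^{k_j}-M\|$. This tends to zero in probability by Doob's inequality, which proves (5).

It remains to choose $M^k$ jointly Borel in $(Q,r,\omega)$. For $q\in D$, take the upper limit of the elementary conditional expectations of $\chi_k$ along finite partitions increasing to $\mathcal F_q$. This is a version of $E^Q[\chi_k|\mathcal F_q]$ that is Borel in $(Q,\omega)$. On the Borel set where these versions upcross each rational interval finitely often, let $M^k$ be their right limit. Put $M^k=0$ elsewhere, and $M_T^k=\chi_k$. By Lemma 4.2 the integrand in (5) is l.s.a. in $(z,Q,\omega)$, and (i) follows.

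(ii) Take $M$ from Proposition 4.1(a), realized as the right limit of fixed Borel versions of $E^P[M_T|\mathcal F_q]$, $q\in D\cap[s,T]$. For $P$-a.e. $\omega$, these versions form a martingale under $P^{s,\omega}$, and $M\ge R$ holds on $[s,T]$, $P^{s,\omega}$-a.s. Optional sampling then bounds $\Gamma_{s,t}(P^{s,\omega};\varphi)$ by $E^{P^{s,\omega}}[M_T]=Z_s[R](\omega)$. $\square$

Since $S_t=\Gamma_{t,T}(\cdot\,;Y_T)$, each $V_t$ is l.s.a. and $\mathcal F_t^*$-measurable. By (H2),

$$Y_t\le V_t\le E^P[\,\|Y\|\,|\mathcal F_t]\qquad P\text{-a.s., for }P\in\mathcal P.\tag{6}$$

**5. Subsolutions and their submartingale property.**

5.1. *Restarting a control.*

LEMMA 5.1. *Let $Q\in\mathcal P(s,\omega)$, let $\theta>s$ be a grid time, and let $\delta>0$. There is $Q'\in\mathcal P(s,\omega)$ under which the path stopped at $\theta$ has the same law as under $Q$, and*

$$S_s(Q')\le\sup_{\tau\in\mathcal S_s}E^Q[Y_\tau1_{\{\tau<\theta\}}+V_\theta1_{\{\tau\ge\theta\}}]+\delta.\tag{7}$$

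PROOF. Let $t_1<\dots<t_m$ be the values of $\theta$ below $T$. Wherever $\mathcal P(t_i,\cdot)$ is nonempty, select from it an $\mathcal F^*_{t_i}$-measurable $\nu_i$ with $S_{t_i}(\nu_i)\le V_{t_i}+\delta/2$. Let $G_i^k$ be the event that $\theta=t_i$, that $\nu_i$ is defined, and that $E^{\nu_i}\|Y\|\le k$. With $G^k=\bigcup_iG_i^k$, put

$$Q_k=Q(\,\cdot\setminus G^k)+\sum_i\int_{G^k_i}\nu_i(\omega')\,Q(d\omega').$$

The sets $G_i^k$ are disjoint, and $\nu_i(\omega')$ is carried by $G_i^k$ when $\omega'\in G_i^k$. So $Q_k$ results from $m$ successive pastings. At time $t_i$ use $\nu_i$ on $G_i^k$ and the current conditional law elsewhere, modified on a null set to be $\mathcal F_{t_i}$-measurable. Every intermediate law is in $\mathfrak M$. Thus (H2) and (H3) give $Q_k\in\mathcal P(s,\omega)$, and the law of the stopped path is unchanged.

Fix $\tau\in\mathcal S_s$ and let $\Psi$ be the integrand in (7). Since $\{\tau\ge t_i\}\in\mathcal F_{t_i}$ and $\tau\vee t_i\in\mathcal S_{t_i}$, we have $E^{Q_k}[Y_\tau;G_i^k]\le E^Q[\Psi+\delta/2;G_i^k]$. Also $Y_\tau=\Psi$ on $\{\theta=T\}$, and $Y_\tau\le\Psi+2\|Y\|$ everywhere. Therefore

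$$E^{Q_k}[Y_\tau]\le E^Q[\Psi]+\delta/2+2E^Q[\,\|Y\|;\{\theta<T\}\setminus G^k].$$

By (H2) the last term tends to zero, and it does not depend on $\tau$. $\square$

Call $U=(U_t)_{t\in D}$ a *subsolution* if each $U_t$ is $\mathcal F_t^*$-measurable, $Y_t\le U_t\le V_t$, and, with $U_{0-}=\overline V$,

$$U_s(\omega)\le\Gamma_{s,t}(Q;U_t)\qquad\text{for all }s<t\text{ in }D\cup\{0-\},\ \omega\in\Omega,\ Q\in\mathcal P(s,\omega).\tag{8}$$

Lemma 5.1 with $\theta\equiv t$ shows that $V$ is a subsolution. For $(s,t)=(0-,0)$, condition (8) reads

$$\overline V\le E^P[U_0]\qquad\forall\,P\in\mathcal P.\tag{9}$$

5.2. *A Borel subsolution.* We need the First Reflection Theorem [Kechris (1995), Theorem 35.10, applied to complements]. Let $\Phi$ be a collection of analytic subsets of a Polish space $\mathfrak X$. Suppose that $\{z:B_z\in\Phi\}$ is coanalytic for every Polish $\mathsf Z$ and every analytic $B\subset\mathsf Z\times\mathfrak X$. Then each member of $\Phi$ is contained in a Borel member of $\Phi$.

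PROPOSITION 5.2. *There is a subsolution $U$ with every $U_t$ Borel. Moreover, let $\pi:\Omega\to\Omega$ be Borel with $(V_t-Y_t)\circ\pi=V_t-Y_t$ for all $t\in D$. Then $U_t-Y_t$ can be taken to depend only on $\pi(\omega^t)$.*

PROOF. The first claim is the case where $\pi$ is the identity. Let $\mathfrak X=D\times\Omega\times\mathbb Q_+$, with the countable factors discrete. For $B\subset\mathfrak X$ put

$$\varphi^B_t(\omega)=Y_t(\omega)+\inf\{c:(t,\pi(\omega^t),c)\in B\}.$$

The set $B_V=\{(t,\omega,c):V_t(\omega)-Y_t(\omega)<c\}$ is analytic, and $\varphi^{B_V}=V$. If $B\supset B_V$ is Borel, then $\varphi^B$ is Borel and $Y\le\varphi^B\le V$.

Start with $U^0=Y$. Given a Borel family $U^n\le V$, put $U^n_{0-}=\overline V$. Let $\Phi_n$ consist of the analytic sets $B$ for which

$$U^n_s(\omega)\le\Gamma_{s,t}(Q;\varphi_t^B)\qquad\text{for all }s<t,\ \omega\in\Omega,\ Q\in\mathcal P(s,\omega).$$

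Since $V$ is a subsolution, $B_V\in\Phi_n$.

If $B\subset\mathsf Z\times\mathfrak X$ is analytic, then $(z,\omega)\mapsto\varphi_t^{B_z}(\omega)$ is l.s.a. By (H1) and Lemma 4.3(i), each set

$$\{(z,\omega,Q):Q\in\mathcal P(s,\omega),\ \Gamma_{s,t}(Q;\varphi^{B_z}_t)<U^n_s(\omega)\}$$

is analytic. The set $\{z:B_z\notin\Phi_n\}$ is a countable union of projections of these sets, hence analytic.

Reflection now gives a Borel set $B_n\supset B_V$ in $\Phi_n$. Put $U^{n+1}=U^n\vee\varphi^{B_n}$ and $U=\sup_nU^n$. Then $U^n_s(\omega)\le\Gamma_{s,t}(Q;U_t)$ for every $n$, which gives (8). $\square$

5.3. *The submartingale property.* Fix a subsolution $U$ and a law $P\in\mathcal P$. By (6), every $U_t$ is $P$-integrable. For a grid time $\theta$, put $R^\theta_r=Y_r1_{\{r<\theta\}}+U_\theta1_{\{r\ge\theta\}}$.

LEMMA 5.3. *For $s\in D$, we have $U_s\le Z_s[R^\theta]$ a.s. on $\{\theta\ge s\}$.*

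PROOF. Take $D_n$ containing $s$ and the values of $\theta$, and use backward induction on $s\in D_n$. There is equality on $\{\theta=s\}$, which settles the case $s=T$.

Let $t$ be the successor of $s$ in $D_n$. On the event $\{\theta>s\}=\{\theta\ge t\}\in\mathcal F_s^*$, conditions (H2) and (8), Lemma 4.3(ii) and the induction hypothesis give

$$U_s\le\operatorname*{esssup}_{\tau\in\mathcal S_s}E^P\big[R^\theta_\tau1_{\{\tau<t\}}+Z_t[R^\theta]1_{\{\tau\ge t\}}\,\big|\,\mathcal F_s\big].$$

Now $Z_t[R^\theta]$ is an increasing limit of variables $E^P[R^\theta_{\tau_k}|\mathcal F_t]$ with $\tau_k\in\mathcal S_t$. The rule $\tau1_{\{\tau<t\}}+\tau_k1_{\{\tau\ge t\}}$ belongs to $\mathcal S_s$. So the right-hand side is at most $Z_s[R^\theta]$. $\square$

For $\varepsilon>0$, define

$$\varrho(\varepsilon)=\inf\{t<T:Y_t>U_{t+}-\varepsilon\}\wedge T,\qquad\varrho(0)=\inf\{t<T:Y_t\ge U_{t+}\}\wedge T.$$

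These belong to $\mathcal S^*$ by the measurable projection theorem. The map $t\mapsto U_{t+}$ is lower semicontinuous from the right. Hence, for $\varepsilon\ge0$ and $\varrho=\varrho(\varepsilon)$,

$$U_{\varrho+}\le\overline Y_\varrho+\varepsilon\qquad\text{on }\{\varrho<T\}.\tag{10}$$

PROPOSITION 5.4. *Let $\varepsilon>0$ and $\varrho=\varrho(\varepsilon)$. Then*

$$\widehat U_t=U_t1_{\{t\le\varrho\}}+(\overline Y_\varrho+\varepsilon)1_{\{t>\varrho\}},\qquad t\in D,$$

*is a $P$-submartingale. For every $\delta>0$ there is a grid time $\theta$, with $\theta>\varrho$ on $\{\theta<T\}$, such that*

$$\overline V\le\sup_{\tau\in\mathcal S}E^P[R^\theta_\tau]\le E^P[\overline Y_\varrho]+\varepsilon+\delta.\tag{11}$$

*Under (R) and (L), the last assertion also holds for $\varepsilon=0$.*

PROOF. Fix $t\in D$, and put

$$\beta=\varrho\wedge t,\qquad R_r=Y_r1_{\{r<\beta\}}+\widehat U_t1_{\{r\ge\beta\}},\qquad Z=Z[R].$$

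• We first compare $U$ with $Z$; here $\varepsilon=0$ is allowed. For $\eta>0$, consider the grid times

$$\theta_n=\min\{q\in D_n:q>\varrho,\ U_q<\overline Y_\varrho+\varepsilon+\eta\}\wedge t.$$

On $\{\varrho\ge t\}$ we have $\theta_n=t$ and $R^{\theta_n}=R$. On $\{\varrho<t\}$ we have $\theta_n>\varrho$, and $\theta_n\downarrow\varrho$ a.s. by (10). Checking separately the cases $r<\varrho$, $\varrho\le r<\theta_n$ and $r\ge\theta_n$, we find

$$R^{\theta_n}_r\le R_r+\eta+e_n\qquad\text{for all }r,\tag{12}$$

where

$$e_n=1_{\{\varrho<t\}}\Big(\sup_{\varrho\le r<\theta_n}Y_r-\overline Y_\varrho+|U_t-\overline Y_\varrho|\,1_{\{\theta_n=t\}}\Big).$$

By the definition of $\overline Y$ and dominated convergence, $e_n\to0$ in $L^1(P)$. For $s\in D$ we have $\theta_n\ge s$ on $\{s\le\beta\}$. Apply Lemma 5.3 and (12), then let $n\to\infty$ and $\eta\downarrow0$. This gives

$$U_s\le Z_s\qquad\text{a.s. on }\{s\le\beta\}.\tag{13}$$

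• Let $\varepsilon>0$. As $D$ is countable, (13) shows that, almost surely,

$$Z_{r+}\ge U_{r+}\ge R_r+\varepsilon\qquad\text{for all }r<\beta.$$

For $r\ge\beta$ we have $Z_{r+}=\widehat U_t=R_r$. By (4), every $\tau\in\mathcal S_s$ therefore satisfies

$$E^P[R_\tau]+\varepsilon P(\tau<\beta)\le E^P[Z_s].$$

Along a maximizing sequence $(\tau_k)$ this forces $P(\tau_k<\beta)\to0$, so $E^P[Z_s]=E^P[\widehat U_t]$. The choice $\tau=T$ gives $Z_s\ge E^P[\widehat U_t|\mathcal F_s]$, and hence equality holds a.s.

For $s\le t$, (13) now yields $\widehat U_s\le E^P[\widehat U_t|\mathcal F_s]$ on $\{s\le\varrho\}$. On the complement, $\widehat U_s=\widehat U_t$. This is the submartingale property.

Now take $t=T$ and $s=0$. We have shown that $\sup_\tau E^P[R_\tau]=E^P[\widehat U_T]\le E^P[\overline Y_\varrho]+\varepsilon$. The second inequality in (11) follows from (12), with $\eta=\delta/2$ and $\theta=\theta_n$ for large $n$. The first follows from (9) and Lemma 5.3.

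• Finally let $\varepsilon=0$ and $t=T$, and assume (R) and (L). Then $R=Y_{\cdot\wedge\varrho}$, and (13) gives $Z_{r+}\ge U_{r+}>R_r$ for $r<\varrho$. By (R), Fatou's lemma and (L), Proposition 4.1(b) provides a rule $\tau$ with $E^P[R_\tau]=E^P[Z_0]\ge E^P[Z_{\tau+}]$. This forces $\tau\ge\varrho$ a.s. Hence $E^P[Z_0]=E^P[Y_\varrho]$, and (11) follows as before. $\square$

**6. Existence of the value and of optimal stopping rules.**

THEOREM 6.1. *Assume (Y) and (H1)–(H3).*

(i) *Identity (2) holds with $\tau$ ranging over $\mathcal S$ or over $\mathcal S^*$. In particular, under (R) the game has a value: $\underline V=\overline V$.*

(ii) *Under (R) and (L), the first contact time $\varrho_*\in\mathcal S^*$ of (3) is optimal. There is also an optimal Borel rule $\tau_*\in\mathcal S$.*

(iii) *Under (R) and (L), a saddle point exists if and only if $S$ attains its infimum on $\mathcal P$. For every minimizer $P^*$, both $(P^*,\tau_*)$ and $(P^*,\varrho_*)$ are saddle points.*

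PROOF. (i) Apply Proposition 4.1(a) with $R=Y$ and $s=0$. The martingale is right-continuous, so it dominates $\overline Y$ too. Hence $E^P[\overline Y_\tau]\le S(P)$ for all $\tau\in\mathcal S^*$, which is "$\ge$" in (2).

For the reverse inequality, let $U$ be the Borel subsolution of Proposition 5.2. Call $U(\omega)$ *regulated up to $q$* if its restriction to $D\cap[0,q]$ is bounded and upcrosses each rational interval finitely often. Put

$$\zeta=\inf\{q\in D:U\text{ is not regulated up to }q\}\wedge T,\qquad\tau_\varepsilon=\varrho(\varepsilon)\wedge\zeta.$$

Then $\zeta\in\mathcal S$, and $r\mapsto U_{r+}$ is finite and right-continuous on $[0,\zeta)$. For $0<t\in D$,

$$\{\tau_\varepsilon<t\}=\{\zeta<t\}\cup\Big\{\zeta\ge t,\ \sup_{r<t}(Y_r-U_{r+})>-\varepsilon\Big\}.$$

This set depends only on $\omega^t$, and it is Borel by Lemma 4.2. So $\tau_\varepsilon\in\mathcal S$.

Under each $P\in\mathcal P$, the submartingale $\widehat U$ is a.s. regulated up to $T$. It agrees with $U$ up to $\varrho(\varepsilon)$, so $\tau_\varepsilon=\varrho(\varepsilon)$ a.s. By (11),

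$$E^P[\overline Y_{\tau_\varepsilon}]\ge\overline V-\varepsilon\qquad\forall\,P\in\mathcal P.\tag{14}$$

(ii) For $\varrho_*$, use (11) with $U=V$ and $\varepsilon=0$. The rules $\tau_{1/k}$ increase to some $\tau_*\in\mathcal S$, which is optimal by (14) and (L).

(iii) If $S(P^*)=\overline V$ and $\tau'$ is optimal, then $E^{P^*}[Y_\tau]\le\overline V\le E^P[Y_{\tau'}]$ for all $\tau$ and $P$. So $(P^*,\tau')$ is a saddle point. Conversely, any saddle point $(P^*,\tau')$ satisfies $S(P^*)=E^{P^*}[Y_{\tau'}]\le E^P[Y_{\tau'}]\le S(P)$ for all $P$. $\square$

REMARK 6.1. Suppose that $T<\infty$ and that $Y$ is RCLL with no downward jumps, as in Nutz and Zhang (2015) after a change of sign. Then (1) also holds for stopping times of the raw filtration. Indeed, for $\tau\in\mathcal S$ the process $(Y_\tau-\inf_{\tau\le r\le t}Y_r)1_{\{t>\tau\}}$ is continuous and $(\mathcal F_t)$-adapted. The time $\tau'$ at which it reaches $\varepsilon$, capped at $T$, is a raw stopping time with $Y_{\tau'}\ge Y_\tau-\varepsilon$.

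REMARK 6.2. In (iii), the control must remain optimal after the contact time. In the model of Karatzas and Zamfirescu (2008), take zero drift, zero terminal reward, and running reward $u_t\in\{0,1\}$. Contact occurs at time $0$, but if $u\equiv1$ afterwards, the stopper gains $T$ by waiting. So the arbitrary continuation in their formula (79) has to be replaced by an optimal one.

Now let the controller minimize a separate cost $E^P[C_\tau]$. We assume that $C$ is Borel, that $C_t(\omega)=C_t(\omega^t)$, and that $\sup_{P\in\mathcal P}E^P\|C^-\|<\infty$.

THEOREM 6.2. *Assume (Y), (H1)–(H3) and (R). For every $\varepsilon>0$ there is a pair $(P,\varrho)\in\mathcal P\times\mathcal S^*$ such that*

$$E^P[C_\varrho]\le E^{P'}[C_\varrho]+\varepsilon,\qquad E^P[Y_\tau]\le E^P[Y_\varrho]+\varepsilon\qquad\forall\,P'\in\mathcal P,\ \tau\in\mathcal S^*.$$

*Under (L), one may take $\varrho=\varrho_*$ for every $\varepsilon$ and $C$.*

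PROOF. Take $U=V$, and let $\varrho=\varrho(\varepsilon/3)$, or $\varrho=\varrho_*$ under (L). Choose $P_0\in\mathcal P$ that minimizes the expectation of $C_\varrho$ to within $\varepsilon$. Apply (11) to $P_0$, and then Lemma 5.1 with $s=0-$, both with $\delta=\varepsilon/3$. This gives a grid time $\theta$ and a law $P\in\mathcal P$ with $S(P)\le E^{P_0}[Y_\varrho]+\varepsilon$.

Since $\varrho<\theta$ or $\theta=T$, both $Y_\varrho$ and $C_\varrho$ are functions of the path stopped at $\theta$. Their expectations under $P$ and $P_0$ therefore agree. $\square$

**7. Degenerate equations with control of bounded variation.** Let $T<\infty$, and let $A$ be a Borel subset of a Polish space. Fix $\kappa>0$ and a closed convex cone $K\subset\{(z,l)\in\mathbb R^n\times\mathbb R:l\ge\kappa|z|\}$. Consider

$$X(t)=x_0+\int_0^tf(s,X,u_s)\,ds+\int_0^t\sigma(s,X,u_s)\,dW(s)+\xi(t),\tag{15}$$

$$Y_t=g(X(t))+\int_0^th(s,X,u_s)\,ds+L(t).$$

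Here $W$ is a $d$-dimensional Brownian motion and $u$ is progressively measurable with values in $A$. The pair $(\xi,L)$ is adapted and RCLL, starts from $(\xi,L)(0-)=0$, and has increments in $K$. The choice $K=\{0\}$ gives classical control. The choice $K=\{l\ge\kappa|z|\}$ allows every control $\xi$ of bounded variation, at a cost of at least $\kappa$ per unit of variation.

The functions $f,\sigma,h$ are Borel and nonanticipative, and they are bounded, uniformly in $(s,a)$, on bounded sets of paths. The function $g$ is continuous. The matrix $\sigma$ may be singular, and uniqueness for (15) is not assumed.

Record the control through $I(t)=\int_0^tj(u_s)\,ds$, where $j:A\to[0,1]$ is a Borel injection. In the *weak* formulation, $\mathcal P$ consists of the laws of $(X,W,I,\xi,L)$ for all weak solutions with $E\|Y\|<\infty$. The *strong* formulation requires in addition that all these processes be adapted to the augmented filtration of $W$. The *closed-loop* formulation requires the same with $X$ in place of $W$; it is the one used by Karatzas and Zamfirescu (2008), where $\sigma$ is invertible.

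We assume $\mathcal P\neq\emptyset$. Conditions (H1)–(H3) are checked in the Appendix. A *feedback rule* is a member of $\mathcal S$ that depends only on $X$.

THEOREM 7.1. *In each of the three formulations the game has a value, and this value is unchanged if the stopper uses only feedback rules. An optimal feedback rule exists if*

$$g(x+z)+l\ge g(x)\qquad\forall\,x\in\mathbb R^n,\ (z,l)\in K.\tag{16}$$

Condition (16) is vacuous for $K=\{0\}$, and it holds whenever $g$ is $\kappa$-Lipschitz.

PROOF. The reward is RCLL, so (Y) and (R) hold. Under (16) its jumps are a.s. nonnegative, which gives (L). Thus Theorem 6.1 applies.

Replace the past of $(W,I,\xi,L)$ up to time $t$ by another, keeping $X$ and all later increments. This maps continuations and rules bijectively to continuations and rules, and it preserves $Y_r-Y_t$ for $r\ge t$. So $V_t-Y_t$ depends only on $X$.

Apply Proposition 5.2 with the map $\pi$ that sets the other coordinates to zero. Then $U-\int_0^\cdot h\,ds-L$ depends only on $X$. Since $\int_0^\cdot h\,ds+L$ is RCLL, both $\zeta$ and $Y_t-U_{t+}$ depend only on $X$. Hence so do $\tau_\varepsilon$ and $\tau_*$. $\square$

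**8. Constructing an optimal control and a saddle.** We keep $T<\infty$. By Theorem 6.1(iii), it remains to minimize $S$. The next lemma is of a known type; compare Coquet and Toldo (2007).

LEMMA 8.1. *Let $N^k$ and $N$ be right-continuous processes in a Polish space. Suppose that their finite-dimensional laws converge along a dense set $\Delta\subset[0,T]$ containing $T$. If $y$ is continuous and bounded below, then*

$$\sup_\tau E[y(N_\tau)]\le\liminf_k\sup_\tau E[y(N^k_\tau)],$$

*where each supremum is over the stopping times of the right-continuous natural filtration.*

PROOF. By approximation from the right and Fatou's lemma, it suffices to consider on the left a raw stopping time $\tau$ with values $t_1<\dots<t_m$ in $\Delta$. By monotone convergence we may assume that $y$ is bounded.

For $i<m$, approximate $1_{\{\tau=t_i\}}$ in $L^1$ by a continuous $[0,1]$-valued function $b_i$ of finitely many $N_r$, $r\in\Delta\cap[0,t_i]$. Put $b_m=1$ and $p_i=b_i\prod_{l<i}(1-b_l)$, so that $\sum_ip_i=1$.

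For $v\in[0,1)$, the first $t_i$ with $(p_1+\dots+p_i)(N^k)>v$ is a stopping time for $N^k$. The average over $v$ of its expected reward is $E\sum_ip_i(N^k)y(N^k_{t_i})$. This converges to $E\sum_ip_i(N)y(N_{t_i})$, which can be made arbitrarily close to $E[y(N_\tau)]$. $\square$

Taking $N_t=(\omega(t),Y_t)$ shows that $S$ is weakly lower semicontinuous in the following situation.

COROLLARY 8.2. *In the setting of Section 2, let $\Omega$ consist of continuous paths and let $\mathcal P$ be weakly compact. Suppose that $Y$ is right-continuous, bounded below and satisfies (L), and that $Y_t$ is continuous on $\Omega$ for each $t\in D$. Then a saddle point exists.*

We return to (15), under the following assumptions.

**(C1)** $A$ is compact; $|f|+|\sigma|\le c(1+\sup_{s\le t}|x(s)|)$; $g$ and $h$ are bounded below; and $g$ has at most linear growth.

**(C2)** For each $t$, we have $(f,\sigma,h)(t,x_k,a_k)\to(f,\sigma,h)(t,x,a)$ whenever $a_k\to a$ and the uniformly bounded paths $x_k$ converge to $x$ at $t$ and at almost every $s\le t$. If $K=\{0\}$, this is required only for uniformly convergent continuous paths.

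**(C3)** The sets $G(t,x)=\{(f(t,x,a),\sigma\sigma^\top(t,x,a),w):a\in A,\ w\ge h(t,x,a)\}$ are convex.

Continuous functions of $(x(t),a)$ satisfy (C2). Condition (C3) holds automatically for relaxed controls.

THEOREM 8.3. *Under (C1)–(C3), the controller has an optimal law $P^*$ in the weak formulation. If (16) also holds, then $P^*$ and the feedback rule $\tau_*$ form a saddle point.*

PROOF. We follow the compactification method of El Karoui, Nguyen and Jeanblanc-Picqué (1987) and Haussmann and Suo (1995).

• Let $S(P^k)\downarrow\overline V$. Since $E^{P^k}[Y_T]\le S(P^k)$, the expectations of $L(T)$ are bounded. So are those of the variation of $\xi$, which is at most $L(T)/\kappa$. Localization and the Burkholder–Davis–Gundy inequality on successive short intervals give, for any solution of (15),

$$E\|X\|\le c'(1+E[L(T)]).\tag{17}$$

Under $P^k$, let $M^k=\int\sigma\,dW$ and $B^k=(F^k,\Lambda^k,H^k)=\int(f,\sigma\sigma^\top,h)\,ds$. By (17) and local boundedness, $(M^k,B^k)$ is tight for the uniform topology. The process $L$ and the positive and negative variations of the components of $\xi$ are tight as finite measures on $[0,T]$.

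Pass to a subsequence and a Skorokhod representation. Then $N^k=(M^k,B^k,\xi^k,L^k)$ converges a.s. to an RCLL process $N=(M,B,\xi,L)$, where $B=(F,\Lambda,H)$. The first two components converge uniformly. The last two converge boundedly, at $T$ and at all times that are not atoms of the limit measures. The increments of $(\xi,L)$ lie in $K$. Put $X=x_0+F+M+\xi$, and let $\Delta$ consist of $T$ and the times that are a.s. not such atoms.

• Both $M$ and $MM^\top-\Lambda$ are local martingales for the filtration of $N$. To see this, stop when $|M^k|+|\Lambda^k|$ reaches a given level. For all but countably many levels these times converge a.s. The bounded martingale identities, tested against bounded continuous functions of past values at times in $\Delta$, then pass to the limit.

On almost every sample path, the derivatives $\dot B^k$ are uniformly bounded and converge weakly in $L^2[0,T]$ to $\dot B$. By (C2) and the compactness of $A$, the distance from $\dot B^k_t$ to the closed convex set $G(t,X)$ tends to zero for a.e. $t$. Mazur's lemma gives $\dot B_t\in G(t,X)$ a.e.

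Use left derivatives for $\dot B$. The set of $a\in A$ satisfying

$$(f,\sigma\sigma^\top)(t,X,a)=(\dot F_t,\dot\Lambda_t),\qquad h(t,X,a)\le\dot H_t$$

is compact and a.e. nonempty. The selection theorem quoted in Section 2 gives a progressively measurable $u_t$ in this set. After adjoining an independent Brownian motion, we can write $M=\int\sigma(s,X,u_s)\,dW$ [Karatzas and Shreve (1991), Proposition 5.4.6].

• Let $P^*$ be the law of the resulting solution. Its reward is bounded below and is at most $y(N_t):=g(X(t))+H_t+L(t)$. Fatou's lemma gives $E[H_T+L(T)]<\infty$. Together with (17), this shows that $P^*\in\mathcal P$.

By Fubini's theorem, the independent Brownian motion does not increase the value of stopping $y(N)$. Also, $N^k$ is adapted to the canonical filtration under $P^k$. Lemma 8.1 therefore yields

$$S(P^*)\le\sup_\tau E[y(N_\tau)]\le\liminf_kS(P^k)=\overline V.$$

Theorems 6.1(iii) and 7.1 complete the proof. $\square$

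**9. Some counterexamples.**

EXAMPLE 9.1 (Condition (R) cannot be dropped). Let $T=1$ and $E=\{0,1\}$. Allow all laws on nondecreasing RCLL paths starting at $0$, with all such continuations. Put $Y_t=1_{\{t>0\}}(1-\omega(t))$. The rules $\tau=1/k$ show that $\overline V=1$.

Let a rule take the value $r$ on the zero path. If $r=0$, it earns nothing on that path. If $r>0$, it cannot stop before $r/2$ on the path $1_{[r/2,1]}$, and it earns nothing there. So $\underline V=0$.

EXAMPLE 9.2 (Condition (Y) cannot be dropped). Let $\mathcal N=\mathbb N^{\mathbb N}$ be partitioned into two $\boldsymbol\Sigma^1_2$ sets. That is, for closed sets $F_i\subset\mathcal N^3$, the two parts are

$$G_i=\{x:\exists y\ \forall z\ (x,y,z)\notin F_i\},\qquad i=0,1.$$

Repeatedly split $[3,4)$ into countably many consecutive intervals $[a,b)$, of relative lengths $1/2,1/4,\dots$. This defines a right-continuous bijection $\psi:[3,4)\to\mathcal N$.

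Let $T=4$. The controller displays $x\in\mathcal N$ at time $0$. An independent fair coin $i$ is displayed at time $1$, and the controller displays $y\in\mathcal N$ at time $2$. He may randomize freely, so (H1)–(H3) hold. The reward is $1/2$ at time $1$, equals $1_{F_i}(x,y,\psi(t))$ on $[3,4)$, and is zero otherwise. It is bounded and Borel, and it satisfies (R).

Given $P$, let $p(x,i)$ be the conditional probability that the reward ever equals $1$. For each $x$ we have $p(x,i)=1$ for the index $i$ with $x\notin G_i$. Stop at time $1$ if $p<1$, and otherwise at the first time the reward equals $1$. This earns at least $3/4$, so $\overline V\ge3/4$.

Suppose a rule guarantees more than $1/2$. If $x\in G_i$, the controller can make all rewards after time $1$ vanish when the coin shows $i$. The rule must therefore stop at time $1$ after $(x,i)$, and must not do so after $(x,1-i)$. Thus $G_0$ is exactly the set of $x$ for which it stops at time $1$ after $(x,0)$.

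Taking $G_0$ analytic but not Borel gives $\underline V\le1/2$. Under the axiom of constructibility, $G_0$ can be chosen not universally measurable [Jech (2003), Chapter 25], and the gap then persists over $\mathcal S^*$. So (Y) cannot be removed in ZFC even for that class of rules. A related set-theoretic obstruction appears in Maitra, Purves and Sudderth (1990).

EXAMPLE 9.3 (Attainment by the stopper). Let $T=1$. The reward $Y_t=t1_{\{t<1\}}$ violates (L) and admits no optimal rule. Next, let $Y_t=\omega(t)=\pm t$ with equal probabilities. An optimal rule must stop at time $0$ on the decreasing path only. So Theorem 6.1(ii) needs the right-continuous filtration.

EXAMPLE 9.4 (Attainment by the controller). In (15), take $n=1$, $x_0=0$, $\sigma=g=0$, $K=\{0\}$ and $f=a$. With $A=\{-1,1\}$ and $h=1+(|x(t)|\wedge1)$, the value is $T$ and no control attains it. The same is true for $A=[-1,1]$ if $h$ is changed to $2$ at $x(t)=0$. Thus neither (C3) nor (C2) can be omitted from Theorem 8.3.

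## APPENDIX

We check (H1)–(H3) for the model of Section 7. On the space of RCLL paths $(X,W,I,\xi,L)$, recover $u$ by applying $j^{-1}$ to the left derivative of $I$, using a fixed action where this is undefined. Put

$$\Xi=\Big(X-\xi-\int_0^\cdot f\,ds,\ W\Big),\qquad\Sigma=\binom{\sigma}{\mathrm{Id}},\qquad\gamma_k=\inf\Big\{r:\int_0^r|\Sigma|^2ds\ge k\Big\}\wedge T.$$

For $\phi$ in a countable $C^2$-dense subset of $C_c^\infty$, consider the bounded processes

$$m_r^{\phi,k}=\phi(\Xi(r\wedge\gamma_k))-\frac12\int_0^{r\wedge\gamma_k}\operatorname{tr}\big(\Sigma\Sigma^\top D^2\phi(\Xi(s))\big)\,ds.$$

Let $\mathcal P(t,\omega)$ consist of the laws in $\mathfrak M$ with past $\omega^t$ under which, on $[t,T]$:

(a) $\Xi$ is continuous, $dI=j(u)\,dr$, and the increments of $(\xi,L)$ lie in $K$;

(b) every $m^{\phi,k}$ is a martingale.

The weak family $\mathcal P$ is described by the same conditions on $[0,T]$, with $\Xi(0)=(x_0,0)$, $I(0)=0$ and $(\xi,L)(0)\in K$. Indeed, (b) says that $\Xi$ is a local martingale with covariation $\int\Sigma\Sigma^\top ds$. This is equivalent to $W$ being a Brownian motion and (15) holding.

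Condition (a) concerns a Borel set of paths and is preserved by concatenation. Condition (b) amounts to countably many identities between expectations of bounded Borel functions. Since $Y$ is RCLL, the set $\mathfrak M$ is Borel. So the graphs are Borel, which gives (H1).

A bounded, adapted, right-continuous process is a $Q$-martingale on $[s,T]$ exactly when it is one on $[s,t]$ and is a $Q^{t,\omega}$-martingale on $[t,T]$ for a.e. $\omega$ [Stroock and Varadhan (1979), Theorem 1.2.10]. This gives (H2) and (H3).

For the strong formulation, add the requirement that $\omega^q$ be a.s. a function of $W(\cdot\wedge q)$ for each $q\in D$. Equivalently, $1_B=Q(B|\mathcal F^W_q)$ a.s. for all $B$ in a countable algebra generating $\mathcal F_q$. These conditional probabilities have versions that are jointly Borel in $(Q,W)$, as in Lemma 4.3. So the requirement is Borel in $Q$. It passes to conditional laws, because null sets do. After pasting at $t<q$, the same versions express $\omega^q$ as a measurable function of $\omega^t$ and $W(\cdot\wedge q)$, hence of $W(\cdot\wedge q)$ alone. The closed-loop case is identical, with $X$ in place of $W$.

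## REFERENCES

Bayraktar, E. and Huang, Y.-J. (2013). On the multidimensional controller-and-stopper games. *SIAM J. Control Optim.* **51**.

Bayraktar, E. and Yao, S. (2014). On the robust optimal stopping problem. *SIAM J. Control Optim.* **52**.

Bertsekas, D. P. and Shreve, S. E. (1978). *Stochastic Optimal Control: The Discrete Time Case.* Academic Press.

Bovo, A. and De Angelis, T. (2024). On the saddle point of a zero-sum stopper vs. singular-controller game. arXiv:2401.17719.

Bovo, A., De Angelis, T. and Issoglio, E. (2022). Variational inequalities on unbounded domains for zero-sum singular-controller vs. stopper games. arXiv:2203.06247.

Bovo, A., De Angelis, T. and Palczewski, J. (2023). Zero-sum stopper vs. singular-controller games with constrained control directions. arXiv:2306.05113.

Coquet, F. and Toldo, S. (2007). Convergence of values in optimal stopping and convergence of optimal stopping times. *Electron. J. Probab.* **12**.

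Davis, M. H. A. and Karatzas, I. (1994). A deterministic approach to optimal stopping. In *Probability, Statistics and Optimisation.* Wiley.

Dellacherie, C. and Meyer, P.-A. (1982). *Probabilities and Potential B.* North-Holland.

El Karoui, N. (1981). Les aspects probabilistes du contrôle stochastique. *Lecture Notes in Math.* **876**. Springer.

El Karoui, N., Nguyen, D. H. and Jeanblanc-Picqué, M. (1987). Compactification methods in the control of degenerate diffusions. *Stochastics* **20**.

El Karoui, N. and Tan, X. (2013). Capacities, measurable selection and dynamic programming, I and II. arXiv:1310.3363, arXiv:1310.3364.

Haussmann, U. G. and Suo, W. (1995). Singular optimal stochastic controls I: Existence. *SIAM J. Control Optim.* **33**.

Hernández-Hernández, D., Simon, R. S. and Zervos, M. (2015). A zero-sum game between a singular stochastic controller and a discretionary stopper. *Ann. Appl. Probab.* **25**.

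Jech, T. (2003). *Set Theory*, 3rd ed. Springer.

Karatzas, I. and Shreve, S. E. (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer.

Karatzas, I. and Zamfirescu, I.-M. (2008). Martingale approach to stochastic differential games of control and stopping. *Ann. Probab.* **36**.

Kechris, A. S. (1995). *Classical Descriptive Set Theory.* Springer.

Kobylanski, M. and Quenez, M.-C. (2012). Optimal stopping time problem in a general framework. *Electron. J. Probab.* **17**.

Maitra, A., Purves, R. and Sudderth, W. (1990). Leavable gambling problems with unbounded utilities. *Trans. Amer. Math. Soc.* **320**.

Maitra, A., Purves, R. and Sudderth, W. (1991). A Borel measurable version of König's lemma for random paths. *Ann. Probab.* **19**.

Maitra, A. and Sudderth, W. (1996). The gambler and the stopper. In *Statistics, Probability and Game Theory.* IMS Lecture Notes **30**.

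Nutz, M. and van Handel, R. (2013). Constructing sublinear expectations on path space. *Stochastic Process. Appl.* **123**.

Nutz, M. and Zhang, J. (2015). Optimal stopping under adverse nonlinear expectation and related games. *Ann. Appl. Probab.* **25**.

Perninge, M. (2026a). A nonlinear Snell envelope representation for path-dependent controller-stopper games. arXiv:2606.10494.

Perninge, M. (2026b). Feedback stopping rules in path-dependent controller-stopper games. arXiv:2607.22882.

Rodrigues, M. (2025). Robust hedging of American options via aggregated Snell envelopes. arXiv:2506.14553.

Rogers, L. C. G. (2002). Monte Carlo valuation of American options. *Math. Finance* **12**.

Stroock, D. W. and Varadhan, S. R. S. (1979). *Multidimensional Diffusion Processes.* Springer.
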